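\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\Ex}{\mathbf{E}\,}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Weighted $f$-factors of Multigraphs from\\ $\widetilde O(\sqrt n)$ Minimum Cost Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In general graphs, the known time bounds for a maximum weight $f$-factor exceed the bound $O(\sqrt n\,m\log nW)$ for perfect matching by polynomial factors. Duan, He and Zhang achieve $\widetilde O(n^{2/3}m\log W)$ for simple graphs, and Gabow achieves $O(\sqrt{\Phi\log\Phi}\;m\log\Phi W)$ for multigraphs. Here $n$ and $m$ count vertices and edges, $W$ bounds the integral weights, and $\Phi\le m$ is the size of the factor.

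We give a Las Vegas algorithm for arbitrary multigraphs with expected time $\sqrt n\,m^{1+o(1)}\log W$. So every degree constraint function can be handled within a subpolynomial factor of the bound for perfect matching.

The algorithm is a reduction to $O(\sqrt n\log^2 n)$ minimum cost flow problems. It rests on two devices. A small fractional ``reserve'' in each blossom lets us charge the destruction of blossoms to augmentations. A network that represents every level of the blossom forest lets us expand many nested blossoms at once.
\end{abstract}

\section{Introduction}
\label{IntroSec}

One would like the generalizations of matching to cost no more than matching itself. We consider the problem of finding a maximum weight $f$-factor of a multigraph, i.e., a heaviest subgraph in which each vertex $v$ has degree $f(v)$. The multigraph has $n$ vertices and $m$ edges, the weights are integers of magnitude at most $W$, and $\Phi=\sum_v f(v)/2$. The scaling algorithms for general graphs have these time bounds:
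\[
\begin{cases}
O(\sqrt n\;m\log nW)&f\equiv1\text{ (Duan, Pettie and Su \cite{DPS})}\\
\widetilde O(n^{2/3}\,m\log W)&\text{simple graphs (Duan, He and Zhang \cite{DHZ})}\\
O(\sqrt{\Phi\log\Phi}\;m\log\Phi W)&\text{multigraphs (Gabow \cite{G20}).}
\end{cases}
\]
The problem can also be solved by one minimum cost flow followed by $O(n)$ searches for augmenting paths \cite{An,G18}, or algebraically in time $\widetilde O(W\Phi^{\omega})$, for $\omega$ the exponent of matrix multiplication \cite{GS}.

Two special cases now take almost linear time. One is the bipartite case, by the minimum cost flow algorithms of \cite{CKL,BCK}. The other is the unweighted case, by a recent preprint of OpenAI \cite{OAI} (see also Li, Li and Zhang \cite{LLZ}). To our knowledge neither has led to a better bound for weighted general graphs. We prove the following.

\begin{theorem}
\label{MainTheorem}
A Las Vegas algorithm finds a maximum weight $f$-factor of a multigraph in expected time $\sqrt n\;m^{1+o(1)}\log W$.
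\end{theorem}

For $m$ polynomial in $n$ this improves \cite{G20} by a polynomial factor whenever $\Phi\ge n^{1+\epsilon}$. It improves \cite{DHZ} by a factor $n^{1/6-o(1)}$. For instance on simple graphs with $\Phi=\Theta(n^2)$ and polynomial weights, the exponents of $n$ are $3$ in \cite{G20}, $8/3$ in \cite{DHZ}, and $5/2$ here. The factor $m^{o(1)}$ comes from minimum cost flow, which is used as a black box. The flow algorithm of the preprint \cite{NL} would make the time $\sqrt n\,m\log^{O(1)}(mW)$.

The ultimate goal is time $m^{1+o(1)}\log W$, and we do not reach it. In particular the theorem gives nothing new for $f\equiv1$. Any further reduction in the exponent of $n$ would also improve the bound for weighted perfect matching.

\medskip

Our algorithm repeatedly solves the linear relaxation on the graph with its blossoms contracted. It then shrinks odd circuits and expands blossoms whose duals have dropped to 0. This outline resembles the cutting plane algorithm of Chandrasekaran, V\'egh and Vempala \cite{CVV}, which solves $O(n\log n)$ linear programs for perfect matching. Call a missing or excess unit of degree a defect. We show that when $F$ defects remain, $O((n/F)\log n)$ rounds halve their number. The last $\sqrt n$ defects are removed by ordinary searches. There are three difficulties.

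\begin{quote}
A round can create about $F$ blossoms, but it might destroy as many. We offer each maximal blossom a small fraction of a defect, proportional to the number of blossoms it contains. The total amount that can be supplied is the ``reserve.'' We show the reserve decreases only when defects are eliminated. (The unweighted algorithm of \cite{OAI} uses a closely related device, a margin in each odd set proportional to its size.)

All $F$ defects can press on a single blossom, so that a round expands only that one. We let each blossom absorb $O(\log n)$ units of flow and pass the rest inside. A sensitivity bound for flows then identifies a large family of blossoms that can be expanded together without creating defects.

Ties can make the graph of tight edges complicated. A fresh random perturbation in each round, in the manner of the isolation lemma \cite{MVV}, leaves at most one cycle in each component.
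\end{quote}

The paper is organized as follows. Section \ref{StructSec} defines blossoms and the structure we maintain. Section \ref{AlgSec} presents the algorithm. Section \ref{OpenSec} analyzes the choice of blossoms to expand, and Section \ref{ReserveSec} analyzes the reserve. Section \ref{TimeSec} proves Theorem \ref{MainTheorem}. Appendix \ref{FlowApp} converts our linear programs to flow problems. Appendix \ref{SearchApp} gives the details of the final searches.

\paragraph*{Terminology}
For a function $g$ and a set $S$, $g(S)=\sum_{s\in S}g(s)$. We write $a^+=\max\{a,0\}$, $\oplus$ for symmetric difference, $\subset$ for proper containment, and $\|\cdot\|$ for the $\ell_1$ norm. Logarithms are base two. In the multigraph $G=(V,E)$, $\delta(B)$ and $\gamma(B)$ are the sets of edges with one end and with two ends in $B$. Subgraphs are identified with vectors in $\{0,1\}^E$. We assume $n,W\ge2$, no vertex is isolated, and arithmetic on $O(\log mW)$ bits takes unit time.

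We also assume $G$ has an $f$-factor. (If $f(V)$ is even and $f$ never exceeds the degree, this is arranged by adding an arbitrary $f$-factor of new edges of weight $-2mW$. An optimum uses a new edge only if it must.) Finally we assume there are no loops. If $v$ has $\ell$ loops, add vertices $v',v''$ with $f$-value $\ell$, change each loop to an edge $vv'$, and add $\ell$ copies of both $v'v''$ and $v''v$ with weight 0.

\section{Blossom structures}
\label{StructSec}

\subsection*{Bidirected programs}
We use the language of bidirected graphs \cite{EJ,GK}. A {\em literal} of a node $u$ is $+u$ or $-u$, where $u$ also denotes a unit vector. A {\em bidirected program} is a minimizing linear program with one equation for each node and an integral right-hand side. The column of a variable is either a literal (a {\em unary} variable) or the sum of literals of two distinct nodes (a {\em binary} variable). Variables are nonnegative. They may have upper bounds, which are integral for binary variables. If all finite bounds are multiples of $1/k$, the coordinates of any extreme point are multiples of $1/2k$. (This standard fact follows from the network of Appendix \ref{FlowApp}.)

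Given node potentials $h$, a variable $\xi$ with column $a$ has {\em reduced cost} $r(\xi)=\mathrm{cost}(\xi)-h\cdot a$. A value of $\xi$ {\em agrees with} $h$ if it minimizes $r(\xi)\,\xi$ over the range of $\xi$. Every optimum solution agrees with every optimum dual $h$. An optimum dual is {\em strict} if some optimum solution has every variable of reduced cost 0 strictly between its bounds.

We will decompose integral changes $\Delta$ of the variables as follows. Take $|\Delta_j|$ copies of the $j$th column, each multiplied by the sign of $\Delta_j$. At every node pair off opposite literals as far as possible. This links the copies into {\em walks}. A walk is either closed or has two ends, and each end is a unary copy or an unpaired literal. The number of unpaired literals is the $\ell_1$ norm of the change in the left-hand sides. Applying a subset of the walks keeps each variable between its old and new values. Rational changes are decomposed by clearing denominators.

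\subsection*{Structures}
A {\em structure} consists of

\smallskip
$\bullet$ a laminar family $\Omega$ of vertex sets, the {\em blossoms}, each with a set $I(B)\subseteq\delta(B)$ and a {\em penalty} $z_B\ge0$;

$\bullet$ a set of {\em tight} edges;

$\bullet$ for every other edge, a value $\hat x_e\in\{0,1\}$ and a {\em penalty} $c_e\ge0$.
\smallskip

\noindent
It must satisfy conditions (S1) and (S2) below.

The vertices and blossoms are the {\em nodes}. They form a forest under containment, whose roots are the {\em top nodes}. The {\em level} of an edge is the smallest blossom containing both its ends, or ``top'' if there is none. The {\em top graph} is formed by the top nodes and top-level edges. A vector $x\in[0,1]^E$ is {\em compatible} if $x_e=\hat x_e$ for every edge that is not tight. Define
\[
t_B(x)=\sum_{e\in I(B)}(1-x_e)+\sum_{e\in\delta(B)-I(B)}x_e,\qquad
d_B(x)=1-t_B(x),\qquad d_v(x)=f(v)-x(\delta(v)).
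\]
For a node $N$ we say $x$ has $d_N^+$ {\em defects} at $+N$ and $(-d_N)^+$ defects at $-N$.

Consider a family of disjoint nodes and an edge $e$ joining two of them. Changing $x_e$ changes $d$ by a multiple of a sum of two literals, which we call the {\em vector} of $e$. If $x$ is integral and flipping $x_e$ changes $d$ by $q-p$, for literals $p,q$, we say $e$ {\em leads from $p$ to $q$}. It then also leads from $-q$ to $-p$.

\begin{quote}
(S1) Each blossom $B$ has children $N_0,\ldots,N_{k-1}$ with $k\ge2$. The tight edges of level $B$ form a circuit $e_1,\ldots,e_k$ through them. There are literals $p_i$ of $N_i$ and an integral $x$, compatible on level $B$ and having $t_B(x)=0$, such that $e_i$ leads from $p_{i-1}$ to $p_i$, where $p_k=-p_0$. The only defect of $x$ on the children is a single one at $p_0$.

(S2) The vectors of the tight edges of the top graph are linearly independent.
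\end{quote}

Thus $|\Omega|<n$. The circuit in (S1) has linearly independent vectors too, since the differences $p_i-p_{i-1}$ sum to $-2p_0\ne0$. By (S2) each component of tight top-level edges has at most one cycle. The next lemma records the familiar properties of blossoms.

\begin{lemma}
\label{BlossomLemma}
Let $B$ be a blossom. Fix the nontight edges of level $B$ at their values $\hat x_e$.

$(i)$ When $t_B=0$, the circuit can be set so the only defect on the children is a single one at any prescribed literal.

$(ii)$ For any blossom $A\subset B$, the sets $I(A)$ and $I(B)$ agree on $\delta(A)\cap\delta(B)$.

$(iii)$ $f(B)+|I(B)|$ is odd. Hence every $f$-factor has $t_B\ge1$.

$(iv)$ For any values on $\delta(B)$, the circuit can be set so the children $N$ have $\sum_N|d_N|\le|d_B|$. The setting is integral if the given values are.
\end{lemma}

\begin{proof}
$(i)$ Flipping $e_1,\ldots,e_i$ moves the defect to $p_i$. Flipping $e_k,\ldots,e_{i+1}$ moves it to $-p_i$.

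$(ii)$ If $A$ is a child, put the defect at $+A$. Then $t_A=t_B=0$. The general case follows by induction.

$(iii)$ By induction each child has $d_N\equiv f(N)+x(\delta(N))\pmod2$. Sum these congruences for the vector $x$ of (S1).

$(iv)$ If $t_B=0$ use $(i)$. If $t_B=1$ because of a single flipped edge, use $(i)$ for the literal from which that flip leads. This leaves no defect. Convex combinations handle all other cases with $t_B\le1$. If $t_B>1$, set the circuit as if the terms of $t_B$ were lowered to have sum 1. The remainder contributes at most $t_B-1$.
\end{proof}

The {\em gap} of an $f$-factor $x$ is
\[
\gap(x)=\sum_{e\text{ not tight}}c_e\,|x_e-\hat x_e|+\sum_{B\in\Omega}z_B\,(t_B(x)-1).
\]
Each penalty is multiplied by a nonnegative integer, and these integers sum to at most $nm$. The algorithm ensures that an $f$-factor of minimum gap has maximum weight.

The {\em deficiency} $F$ of a structure is the least number of defects on the top nodes, over all integral compatible vectors. A vector achieving it is {\em minimum}.

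\begin{lemma}
\label{ReduceLemma}
For any integral compatible $x$ there is a minimum vector having no more defects than $x$ at each literal of a top node.
\end{lemma}

\begin{proof}
Suppose $x$ is not minimum and $x^*$ is. Decompose $x^*-x$ into walks of the top graph. The unpaired literals at a node $N$ are the unit steps from $d_N(x)$ to $d_N(x^*)$. Over all nodes, more of these steps decrease $|d_N|$ than increase it. So some walk has decreasing steps at both ends. Applying it removes two defects and creates none. Now repeat.
\end{proof}

\section{The algorithm}
\label{AlgSec}

The algorithm is given in Fig.~\ref{AlgFig}. It runs in {\em stages}, each made up of {\em rounds}. A stage that starts with deficiency $F_0$ uses the parameters
\[
\lambda=F_0/16n,\qquad C=32\lceil\log n\rceil.
\]
We will see that $F_0\le n$. Three large integers $\Gamma,M,H$ are specified in \eqref{GammaEqn} and \eqref{MEqn}. For a blossom $B$, $\omega(B)$ denotes the number of blossoms contained in $B$, including $B$ itself.

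\begin{figure}[t]
\begin{center}
\fbox{\begin{minipage}{.9\textwidth}
\begin{tabbing}
\quad\=\qquad\=\qquad\=\kill
\>$\Omega\gets\emptyset$; make every edge nontight, with $\hat x_e=0$ and $c_e=M(W-w(e))$\\
\>execute one round with $F_0=n$\\
\>while $F>\sqrt n$\\
\>\>$F_0\gets F$\\
\>\>execute rounds until $F\le F_0/2$\\
\>find an $f$-factor of minimum gap by $O(F)$ searches (Appendix \ref{SearchApp})\\[6pt]
\>{\bf Round:} Perturb, Select, Adjust, Shrink
\end{tabbing}
\end{minipage}}
\end{center}
\caption{The $f$-factor algorithm.}
\label{AlgFig}
\end{figure}

\subsection*{The linear programs}
An {\em end} is a pair $s=(e,v)$ where $v$ is a vertex of edge $e$. Its {\em chain} consists of the nodes that contain $v$ but not the other vertex of $e$. Put $\beta_s=1$ if $e\in I(B)$ for a blossom $B$ of the chain, and $\beta_s=0$ otherwise. By Lemma \ref{BlossomLemma}$(ii)$ the quantity $t_s=\beta_s+(1-2\beta_s)x_e$ is the term of $e$ in $t_B$, for every blossom $B$ of the chain.

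Designate one child of each blossom $B$ as $\pi(B)$. Let $D\subseteq\Omega$ be a family containing all ancestors of its members. The blossoms of $D$ are {\em open}. Put $a_N=1$ if $N\in D$ or $N=\pi(B)$ for some $B\notin D$, and $a_N=0$ otherwise.

For capacities $\kappa_B\in\{C,\infty\}$ we define a bidirected program $L(D,\kappa)$. Its variables are $x_e\in[0,1]$ for each edge, $q_{s,N}\ge0$ for each end $s$ and each node $N$ of its chain, an {\em overflow} $\sigma_B\in[0,\kappa_B]$ for each blossom, and $\rho_B\in[0,\lambda\,\omega(B)]$ for each top blossom. (Other blossoms have $\rho_B=0$.) The program minimizes
\begin{equation}
\label{ObjEqn}
\sum_{e\text{ not tight}}c_e|x_e-\hat x_e|+\sum_Bz_B\Big(\sigma_B+\sum\{q_{s,N}:N\subset B,\ B\text{ in the chain of }s\}\Big)
\end{equation}
subject to
\begin{alignat*}{2}
\textstyle\sum_Nq_{s,N}&=t_s&\qquad&\text{for each end }s,\\
\textstyle\sum_{s=(e,v)}\big(\beta_s+(1-2\beta_s)q_{s,v}\big)&=f(v)-a_v&&\text{for each vertex }v,\\
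\textstyle\sum_sq_{s,B}+\rho_B-\sigma_B&=1-a_B&&\text{for each blossom }B.
\end{alignat*}
In words, an end sends $t_s$ units of flow down its chain. A unit pays $z_B$ to pass inside $B$, and it pays the same amount to overflow at $B$. Opening a blossom $B$ changes just two right-hand sides, those of $B$ and $\pi(B)$, each by 1.

Number the blossoms with distinct positive integers $i_B$. An optimum solution is {\em canonical} if it maximizes $\sum_Bi_B\sigma_B$ among optimum solutions. Lemma \ref{LipLemma} shows that all canonical solutions have the same overflow vector. We denote it $\sigma(D,\kappa)$.

A node is {\em active} if it is a top node or its parent is open. An edge, and its ends, are {\em active} if its level is top or open. The active nodes that are not open form the {\em frontier}. The frontier partitions $V$. For an active end $s$, let $q_s$ denote $q_{s,N}$ for the frontier node $N$ of its chain.

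The program $P(D)$ is obtained from $L(D,\kappa)$ by keeping only the active nodes, edges and ends, and the variables among them. Open blossoms get capacity $C$ and frontier blossoms get capacity $\infty$. Let $\sigma(D)$ be its canonical overflow vector, extended by zeros. Every $f$-factor $x$ gives a {\em standard solution} of $P(D)$: set $q_s=t_s$, set $\sigma_B=t_B(x)-1$ for frontier blossoms, and set the remaining variables $q,\rho,\sigma$ to 0.

\subsection*{The steps of a round}

\paragraph*{Perturb}
Replace each penalty $a$ by $\min\{\lceil a\rceil,H\}$ plus an independent uniformly random integer in $[1,\Gamma]$. All penalties are now positive.

\paragraph*{Select}
Compute $\sigma^{-1}=\sigma(\emptyset,\kappa)$ for $\kappa\equiv C$. Let $D_0$ consist of the blossoms $B$ such that $\sigma^{-1}$ equals $C$ on $B$ and on all its ancestors. Then do the following for $i=0,1,\ldots$. Compute $\sigma^i=\sigma(D_i)$. Call $B\in D_i$ {\em low} if $\sigma^i_B<C-16(i+1)$. If no blossom is low, stop with $D=D_i$. Otherwise form $D_{i+1}$ from $D_i$ by removing the low blossoms and their descendants.

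\paragraph*{Adjust}
Find a strict optimum dual of $P(D)$. Give each frontier blossom the new penalty $r(\sigma_B)$. This is nonnegative since $\sigma_B$ has no upper bound. For each active edge $e$, with ends $s,s'$, consider the three numbers
\begin{equation}
\label{ThreeEqn}
r(x_e),\qquad(1-2\beta_s)\,r(q_s),\qquad(1-2\beta_{s'})\,r(q_{s'}).
\end{equation}
If all three vanish make $e$ tight. Otherwise make $e$ nontight, with $c_e$ the absolute value of their sum. Set $\hat x_e=1$ if the sum is negative and $\hat x_e=0$ if not. Finally delete from $\Omega$ the open blossoms and the frontier blossoms whose new penalty is 0.

The levels of the surviving blossoms are unchanged, so (S1) holds. Condition (S2) is easily tested in linear time. If it fails we restore the structure and start the round again.

\paragraph*{Shrink}
This step starts with the usual unweighted search for blossoms (cf.\ \cite{GK,G18}).

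\begin{lemma}
\label{SearchLemma}
In time $O(m)$ we can find a minimum vector $x$, disjoint unions $K$ of top nodes (the {\em candidates}) with sets $I(K)$ satisfying {\rm(S1)}, and a set $O$ of literals, with these properties. Let $G^*$ be the top graph with the candidates contracted.

$(i)$ $O$ is a set of literals of $G^*$, no two opposite. It contains $+K$ for every candidate.

$(ii)$ $x$ has $F$ defects in $G^*$, all at literals of $O$.

$(iii)$ A tight edge of $G^*$ that leads from a literal of $O$ leads to a literal of $O$.
\end{lemma}

\begin{proof}
If the tight edges form a forest, a minimum vector is found by repeatedly setting the edge at a leaf $N$ to minimize $|d_N|$. (The other choice costs 1 at $N$ and saves at most 1 elsewhere.) In a component with a cycle, try both values of one cycle edge.

Grow a forest on $O$, whose roots are the literals having defects. Suppose a tight edge leads from $p\in O$ to $q\notin O$. If $-q\notin O$ make $q$ a child of $p$. Otherwise $p$ and $-q$ lie in the same tree. For if not, flipping the edge and both root paths gives fewer than $F$ defects, contrary to Lemma \ref{BlossomLemma}$(iv)$ and the minimality of $F$. Let $p_0$ be their nearest common ancestor. The edge and the tree form a circuit leading from $p_0$ to $-p_0$. If $p_0$ is a root it has only one defect, since flipping the circuit would remove two.

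After flipping the tree path from the root to $p_0$, the circuit is as in (S1). This defines a candidate $K$ and its set $I(K)$. Undo the flip and contract $K$. The tree edge that entered $p_0$, if any, now leads to $+K$, and all other edges at $K$ lead from $+K$. So we have a valid forest with $+K$ in place of the circuit. The component has no cycle left, so it yields no other candidate. Continue until $(iii)$ holds. Each edge is examined $O(1)$ times.
\end{proof}

Call the edges of $(iii)$ {\em arcs}. They form a directed graph on $O$, to which we give unit capacities. For a compatible vector $y$ and a literal $p=\pm N\in O$ define $\mu_y(p)=\pm d_N(y)$. Let $\cP$ be the set of nonnegative vectors on $O$ that arise from $\mu_x$ by sending flow along arcs. Every $\mu\in\cP$ has $\mu(O)=F$, and $\mu(K)\le1$ for each candidate. $\cP$ is the base polytope of an integral polymatroid \cite{Me}.

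Use a maximum flow to find an integral $\mu^*\in\cP$ with the greatest total on the candidates. Let $\cK$ be the set of candidates with $\mu^*(K)=1$. If $|\cK|\ge F_0/4$, add the members of $\cK$ to $\Omega$ with penalty 0. This preserves (S2), since each component that changes becomes a tree.

\section{Opening blossoms}
\label{OpenSec}

This section shows that Select opens only blossoms with large overflow, and that the overflow is spread over many blossoms.

Say that level $B$ is {\em at rest} if its edges are set as in Lemma \ref{BlossomLemma}$(i)$ for the literal $+\pi(B)$, and each of their ends sends all its flow to the largest node of its chain. These variables then have cost 0. If $B$ is not open and its children receive no other flow, the equations of the children hold with no overflow.

\begin{lemma}
Every program $L(D,\kappa)$ is feasible.
\end{lemma}

\begin{proof}
We construct an integral solution with $\rho=\sigma=0$. For $D=\Omega$ take the standard solution of an $f$-factor. It now suffices to pass from $D$ to $D-B$, for $B$ minimal in $D$.

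Consider only the equations of the nodes properly contained in $B$ and of the ends of $\gamma(B)$. In this subsystem the variables $q_{s,N}$ for ends of $\delta(B)$ are unary. Setting them to 0, and putting $B$ and all levels below it at rest, satisfies the subsystem for $D-B$. The current solution satisfies it for $D$. The two right-hand sides differ by 1, at $\pi(B)$. So the change from the current solution to the rest position has exactly one unpaired literal. The walk containing that literal ends by lowering one of the unary variables $q_{s,N}$ by 1. Apply this walk and add 1 to $q_{s,B}$.
\end{proof}

\begin{lemma}
\label{LipLemma}
The canonical overflow vector is unique, and
$\|\sigma(D,\kappa)-\sigma(D',\kappa)\|\le2|D\oplus D'|$.
\end{lemma}

\begin{proof}
Take rational canonical solutions of the two programs and decompose their difference into walks. A walk with no unpaired literal can be added to one solution and subtracted from the other. So it changes neither the cost nor $\sum i_B\sigma_B$. It has at most two unary copies, and copies of the same variable have the same sign. Since the $i_B$ are distinct and positive, it contains no overflow variable. Every other walk has at least one unpaired literal and at most one unary copy. So the change in $\sigma$ is at most the change in the right-hand side, which is at most $2|D\oplus D'|$. Taking $D=D'$ gives uniqueness.
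\end{proof}

Uniqueness for $P(D)$ is proved the same way. By convexity, $\sigma(D,\kappa)$ is unchanged if we raise capacities that it does not attain. It is also unchanged if we lower capacities to values that it does not exceed.

\begin{lemma}
\label{ShieldLemma}
If $\kappa$ equals $C$ on $D$ and $\infty$ on the frontier blossoms, then $\sigma(D,\kappa)=\sigma(D)$.
\end{lemma}

\begin{proof}
A solution of $P(D)$ extends to $L(D,\kappa)$ at no cost, by putting the inactive levels at rest.

Conversely take a canonical solution of $L(D,\kappa)$. Wherever an active end sends flow to an inactive node, redirect that flow to the frontier blossom $B$ of its chain and add it to $\sigma_B$. This flow was already paying $z_B$, so the cost does not increase. Put the inactive levels at rest and set inactive overflows to 0. The result is the extension of a solution of $P(D)$. Penalties are positive, so optimality shows the inactive overflows were already 0. Thus no overflow has decreased. Since the solution was canonical, none has increased either.
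\end{proof}

\begin{lemma}
\label{SelectLemma}
Select solves at most $\lceil\log n\rceil+1$ programs. Let $\sigma=\sigma(D)$ for its final family $D$, and let $X=\{B:\sigma_B>0\}$. Then
\[
\sigma_B\ge C/2\ \text{ for every }B\in D,\qquad\sigma(\Omega)\le(C+4)\,|X|.
\]
\end{lemma}

\begin{proof}
Put $Y_{-1}=D_0$ and $Y_i=D_i-D_{i+1}$. We first show
\begin{equation}
\label{DriftEqn}
\|\sigma^{i+1}-\sigma^i\|\le2|Y_i|.
\end{equation}
For $i=-1$ let $\kappa$ be $\infty$ on the frontier of $D_0$ and $C$ elsewhere. The frontier blossoms have $\sigma^{-1}_B<C$, so $\sigma(\emptyset,\kappa)=\sigma^{-1}$. Lemma \ref{ShieldLemma} gives $\sigma(D_0,\kappa)=\sigma^0$.

For $i\ge0$ let $\kappa$ be $\infty$ outside $D_i$ and on the maximal members of $Y_i$, and $C$ elsewhere. Those maximal members are low, so $\sigma^i_B<C$ for them. Lemma \ref{ShieldLemma} then gives $\sigma(D_i,\kappa)=\sigma^i$ and $\sigma(D_{i+1},\kappa)=\sigma^{i+1}$. In both cases Lemma \ref{LipLemma} implies \eqref{DriftEqn}.

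Now take $0\le i<\lceil\log n\rceil$. The threshold $C-16(i+1)$ is at least $C/2\ge16$. Let $\ell$ be the number of low blossoms. Every member of $D_i$ has $\sigma^{i-1}_B\ge C-16i$. So \eqref{DriftEqn} gives $16\ell\le2|Y_{i-1}|$. A member of $Y_i$ that is not low has $\sigma^i_B\ge16$. It is inactive for $D_{i+1}$, so it has $\sigma^{i+1}_B=0$. Hence $16(|Y_i|-\ell)\le2|Y_i|$, and
\[
|Y_i|\le2\ell\le|Y_{i-1}|/4.
\]
Since $|D_0|<n$, Select stops at some $i<\lceil\log n\rceil$. This proves the first two assertions.

Furthermore $\sum_{i\ge0}|Y_i|\le|D_0|/3$, so $|D|\ge2|D_0|/3$. Summing \eqref{DriftEqn} gives $\|\sigma-\sigma^{-1}\|\le8|D_0|/3\le4|D|$. The last assertion follows because $\sigma^{-1}\le C$ and $D\subseteq X$.
\end{proof}

Adjust deletes every blossom of $X$. Indeed such a blossom is either open, or on the frontier with $r(\sigma_B)=0$.

\section{The reserve}
\label{ReserveSec}

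Define the {\em reserve} of a structure to be
\[
S=\max\sum_{B\text{ a top blossom}}\min\{\lambda\,\omega(B),\ \Ex d_B(x)^+\},
\]
where the maximum is over all probability distributions on minimum vectors $x$. Clearly $0\le S\le F$. The algorithm never computes $S$. We will show that Adjust does not decrease $S-F$, and that Shrink increases $S$.

\subsection{Preparation for the analysis}

We track distributions on integral vectors as the potentials change. Consider one of our programs, with binary variables $\xi_j$ having columns $a_j$, and right-hand side $b$. The {\em residual} of $\xi$ is $b-\sum_j\xi_ja_j$. Let $\theta(p)$ denote the unary variable with column $p$, or 0 if there is none. Thus $\theta(+B)=\rho_B$ and $\theta(-B)=\sigma_B$.

A {\em lottery} for potentials $h$ consists of a fixed vector $\theta$ and a random pair $(\xi,\mu)$ with finitely many outcomes, such that

\smallskip
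$\bullet$ $\xi$ is integral, and $\xi$ and $\theta$ agree with $h$;

$\bullet$ $\mu$ is a nonnegative real function on literals, and $\sum_p\mu(p)\,p$ is the residual of $\xi$;

$\bullet$ $\theta(p)\le\Ex\mu(p)$ for every literal $p$.
\smallskip

\noindent
Its {\em mass} is $\Ex\|\mu\|$. The next lemma shows that any decrease in $\theta$ is paid for by a decrease in mass.

\begin{lemma}
\label{StepLemma}
Given a lottery for $h$, and any optimum dual $h'$, there is a lottery $\theta',(\xi',\mu')$ for $h'$ with
\[
\Ex\|\mu'\|\le\Ex\|\mu\|-2\sum_p\big(\theta(p)-\theta'(p)\big)^+.
\]
\end{lemma}

\begin{proof}
Let $(\xi^*,\theta^*)$ be an optimum solution. Put $g=h'-h$ and $Q=\{p:g\cdot p>0\}$. Call a node, and its literals, {\em neutral} if $g$ vanishes there. The two reduced costs of $\xi_j$ satisfy $r'_j=r_j-g\cdot a_j$. Negating variables as needed, assume $g\cdot a_j\ge0$ for all $j$. The bounds on these variables are still integral or infinite. We define $\xi'_j$ in three cases.

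\medskip\noindent{\bf Case} {\em both literals of $a_j$ are neutral}: Keep $\xi'_j=\xi_j$.

\medskip\noindent{\bf Case} {\em $a_j=p-q$ with $p,q\in Q$}: Call $j$ {\em inner}. For now set $\xi'_j=\xi^*_j$.

\medskip\noindent{\bf Case} {\em $a_j=p+q$ with $p\in Q$, and $q$ in $Q$ or neutral}: Call $j$ {\em crossing}. Here $r'_j<r_j$. If $r'_j<0$ call $j$ {\em forced}. Then $\xi^*_j$ is at its upper bound, and we set $\xi'_j=\xi^*_j$. Otherwise $r_j>r'_j\ge0$. Then $\xi_j$ is at its lower bound in every outcome, this value agrees with $h'$, and we keep it. Either way $\xi^*_j\ge\xi_j$.

\medskip
Let $\theta'$ equal $\theta$ on neutral literals and $\theta^*$ on the others. To define $\mu'$, start with $\mu$ on neutral literals and $\theta^*$ on the others. For each unforced crossing $j$, add $\xi^*_j-\xi_j$ at each of its literals in $Q$. For each forced $j$ with a neutral literal $q$, add $\xi^*_j-\xi_j$ at $-q$. Then $\mu'$ represents the residual of $\xi'$, and $\theta'\le\Ex\mu'$.

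Let $Z$ be the sum of $\Ex(\xi^*_j-\xi_j)$ over crossing $j$, each counted once for each of its literals in $Q$. The additions to $\mu'$ have expected total at most $Z$. Sum the equations of the nonneutral nodes, with the signs given by $Q$. Inner variables cancel, so comparing $\xi^*$ with $\xi$ gives
\[
\theta^*(Q)-\theta^*(-Q)+Z=\Ex\mu(Q)-\Ex\mu(-Q).
\]
Therefore
\begin{align*}
\Ex\|\mu'\|-\Ex\|\mu\|&\le\theta^*(Q)+\theta^*(-Q)+Z-\Ex\mu(Q)-\Ex\mu(-Q)\\
&=2\big(\theta^*(-Q)-\Ex\mu(-Q)\big)\ \le\ -2\big(\theta(-Q)-\theta^*(-Q)\big).
\end{align*}
Unary reduced costs strictly decrease on $Q$ and strictly increase on $-Q$. So $\theta^*\ge\theta$ on $Q$ and $\theta^*\le\theta$ on $-Q$. This gives the inequality of the lemma.

It remains to make the inner variables integral. They are the arcs of a directed network on $Q$, and all other binary variables at these nodes now have fixed integral values. By total unimodularity the inner values are the mean of a random integral vector in which every variable, and every residual, is rounded up or down. Choose this vector independently. It agrees with $h'$. If $p\in Q$ gets the random residual $\varepsilon\,p$, replace $\mu'(p)$ and $\mu'(-p)$ by $\varepsilon^++\alpha$ and $(-\varepsilon)^++\alpha$, where $\alpha=\min\{\mu'(p),\mu'(-p)\}$. Since $\varepsilon$ does not take both signs, the expectations are unchanged.
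\end{proof}

The next lemma passes from $P(D)$ to the structure produced by Adjust. Let $h$ be the dual used by Adjust. Let $U$ be the set of frontier nodes that are not deleted.

\begin{lemma}
\label{ProjectLemma}
Suppose values of the binary variables of $P(D)$ agree with $h$ and have residual $\varepsilon$. Let $\varepsilon_U$ be the restriction of $\varepsilon$ to $U$, extended by zeros. There is a compatible vector $y$ for the new structure, integral if the values are, whose defects on the new top nodes satisfy
\[
\|d(y)-\varepsilon_U\|\le\sum_{u\notin U}|\varepsilon_u|.
\]
\end{lemma}

\begin{proof}
For an active end $s$ of edge $e$ put $x^s=\beta_s+(1-2\beta_s)q_s$. Then $|x^s-x_e|=|q_s-t_s|$. An open blossom has $|\varepsilon_B|=\sum_sq_{s,B}$. Hence $\sum_s|x^s-x_e|$ is at most the sum of $|\varepsilon_u|$ over ends and open blossoms.

Set $y_e=x_e$ for each active edge that becomes tight, and $y_e=\hat x_e$ for each nontight edge. We claim that for an active edge, $y_e$ is one of $x_e,x^s,x^{s'}$. If $e$ is nontight with $\hat x_e=0$, one of the numbers \eqref{ThreeEqn} is positive. Since $r(q_s),r(q_{s'})\ge0$, agreement with $h$ makes the corresponding value 0. If $\hat x_e=1$, one of the numbers is negative and the corresponding value is 1. The claim implies
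\[
|x^s-y_e|+|x^{s'}-y_e|\le|x^s-x_e|+|x^{s'}-x_e|.
\]
So the sum of $|d_N(y)-\varepsilon_N|$ over the frontier is at most $\sum_s|x^s-x_e|$. Finally apply Lemma \ref{BlossomLemma}$(iv)$ to each deleted frontier blossom $B$. Its children contribute at most $|\varepsilon_B|+|d_B(y)-\varepsilon_B|$.
\end{proof}

\subsection{The analysis of Adjust}

\begin{lemma}
\label{AdjustLemma}
Suppose Adjust changes $F,S$ to $F',S'$. Then $F'\le F$ and $S'-F'\ge S-F$. The gaps of all $f$-factors decrease by the same nonnegative amount.
\end{lemma}

\begin{proof}
We open the blossoms of $D$ one at a time. This is done only in the analysis. Throughout, $z_B$ denotes the penalty before Adjust.

We maintain a family $D'\subseteq D$ of open blossoms, potentials on $P(D')$, and a lottery for them. Initially $D'=\emptyset$ and the potentials are 0. The lottery comes from a distribution achieving $S$. It has $q_s=t_s$, $\mu$ equal to the defects, $\sigma=0$, and $\rho_B=\min\{\lambda\omega(B),\Ex d_B^+\}$. We will preserve the inequalities
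\begin{equation}
\label{MassEqn}
\Ex\|\mu\|\le F,\qquad\Ex\|\mu\|-\rho(\Omega)\le F-S.
\end{equation}

\paragraph*{Reoptimizing}
Use Lemma \ref{StepLemma} to move to an optimum dual of $P(D')$. This preserves \eqref{MassEqn}. If $D'=D$, move to the dual $h$ used by Adjust and stop.

\paragraph*{Opening one blossom}
Suppose $D'\ne D$. We claim $\sigma(D')$ is positive on some $B\in D-D'$. If not, let $\kappa$ be $C$ on $D$ and $\infty$ elsewhere. Lemma \ref{ShieldLemma} gives $\sigma(D,\kappa)=\sigma(D)$. It also gives $\sigma(D',\kappa)=\sigma(D')$, because the capacities on $D-D'$ are unused. By Lemma \ref{SelectLemma} these two vectors differ by at least $(C/2)|D-D'|$. This contradicts Lemma \ref{LipLemma}.

The blossom $B$ of the claim is on the frontier of $D'$, and it has $r(\sigma_B)=0$. Add it to $D'$, giving potential 0 to the newly active nodes and ends. For an end $s$ of $\delta(B)$ and the child $N$ of $B$ in its chain,
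\[
r(q_{s,N})=r(q_{s,B})+r(\sigma_B)=r(q_{s,B}).
\]
Every other new variable has reduced cost equal to its cost.

Update each outcome of the lottery as follows. Let $t=\sum_sq_{s,B}$, so the residual at $B$ was $1-t$. If $t=0$ put level $B$ at rest. If $t\ge1$ move one unit from some $q_{s,B}$ to $q_{s,N}$. Then set level $B$ by Lemma \ref{BlossomLemma}$(iv)$ so the children have no residual. In both cases the residuals of $B$ and its children now have norm $|1-t|$. So they can be represented with no increase in mass. Set $\sigma_B=0$, which agrees with $r(\sigma_B)=0$.

For a top blossom, any potentials satisfy
\begin{equation}
\label{RhoEqn}
r(\rho_B)+r(\sigma_B)=z_B>0.
\end{equation}
So $\rho_B$ was already 0. We again have a lottery satisfying \eqref{MassEqn}. Return to reoptimizing.

\paragraph*{The new reserve}
Consider the final lottery. A deleted blossom has $r(\sigma_B)\le0$; for open blossoms this holds because $\sigma_B(D)>0$. So by \eqref{RhoEqn} the vector $\rho$ is supported on $U$.

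Apply Lemma \ref{ProjectLemma} to each outcome $(\xi,\mu)$. The defects of the resulting vector are represented by a function $\mu'$ that is at least $\mu$ on the literals of $U$ and has $\|\mu'\|\le\|\mu\|$. Lemma \ref{ReduceLemma} gives a minimum vector whose defects are at most $\mu'$ at every literal. The total shortfall is at most $\|\mu\|-F'$. Taking expectations gives $F'\le\Ex\|\mu\|\le F$ and
\[
S'\ge\rho(\Omega)-(\Ex\|\mu\|-F')\ge S-F+F'.
\]

\paragraph*{The new gap}
Fix an $f$-factor $x$. At any point of the above process take its standard solution in $P(D')$. Sum, over the variables $\xi$, the excess of $r(\xi)\xi$ over its minimum possible value. Add the terms of $\gap(x)$ for inactive edges and blossoms. Call the total $g(x)$.

Initially $g(x)=\gap(x)$. Reoptimizing decreases $g(x)$ by the increase in the dual objective, which is nonnegative and independent of $x$. Opening a blossom leaves $g(x)$ unchanged, by the reduced costs computed above. At the end, the three variables of an active edge contribute an affine function of $x_e$ that is nonnegative on $[0,1]$. Its slope is the sum of \eqref{ThreeEqn}. A frontier blossom contributes $r(\sigma_B)(t_B(x)-1)$. The remaining variables contribute nonnegative constants. So $g(x)$ is the new gap plus a nonnegative constant.
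\end{proof}

We turn to condition (S2). Define
\begin{equation}
\label{GammaEqn}
\nu=32n(m+n)+1,\qquad J=\lceil\log n\rceil+1,\qquad\Gamma=2(m+n)(2\nu)^J.
\end{equation}

\begin{lemma}
\label{GenericLemma}
Condition {\rm(S2)} holds after Adjust with probability at least $1/2$.
\end{lemma}

\begin{proof}
Call the factor that accompanies a penalty in \eqref{ObjEqn} its {\em multiplier}. We first show that with probability at least $1/2$, all optimum solutions of $P(D)$ have the same multipliers. The difficulty is that $D$ depends on the penalties.

Fix all penalties but one, say $a$. At an extreme point of any of our programs, the multiplier of $a$ is a multiple of $1/32n$ in $[0,m+n]$. So the optimum value of a fixed program is a concave piecewise linear function of $a$ with fewer than $\nu$ breakpoints. Between consecutive breakpoints the set of optimum solutions is constant, and they all have the same multiplier for $a$. Thus a fixed program has at most $2\nu$ canonical overflow vectors as $a$ varies.

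Select solves at most $J$ programs, each determined by the previous overflow vectors. So there are at most $(2\nu)^{J-1}$ possible final programs. They have fewer than $(2\nu)^J$ breakpoints in all. The probability that $a$ is one of these is at most $1/2(m+n)$. A union bound over the penalties proves the assertion.

Assume this event occurs. Let $\Delta$ be a vector on the tight edges of the new top graph that changes no defect of a new top node. We must show $\Delta=0$. In $P(D)$ change each active $x_e$ by $\Delta_e$, each $q_s$ along with $t_s$, and the overflow of each deleted frontier blossom along with $t_B$. This preserves the equations, and it changes only variables of reduced cost 0. Since the dual is strict, a small multiple of this change takes one optimum solution to another. So it preserves all multipliers.

It follows that $\Delta$ is supported on edges that were tight before Adjust, and that it does not change $t_B$ for any deleted blossom. Suppose $\Delta\ne0$. In the old structure take a highest level that meets the support of $\Delta$. Each node of this level is a deleted blossom or a new top node, so its defect is unchanged. Thus the tight edges of this level were linearly dependent. This contradicts (S1) or (S2) for the old structure.
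\end{proof}

\subsection{The analysis of Shrink}

In this subsection $F$ and $S$ are the values at the start of Shrink, and $\sigma=\sigma(D)$.

\begin{lemma}
\label{ShrinkLemma}
$(i)$ $|\cK|\ge F-\|\sigma\|-\lambda n$. In the first round $F=|\cK|\le n/2$.

$(ii)$ Adding $\cK$ to $\Omega$ does not change $F$. It makes the reserve at least $S+\lambda(|\cK|-\lambda n)$.
\end{lemma}

\begin{proof}
Consider a tight edge of $G^*$ that is not an arc. By Lemma \ref{SearchLemma}$(iii)$, moving it away from its value in $x$ increases $\mu_x$ at each literal of $O$ whose node it meets. So for any compatible $y$, the vector $\mu_y$ arises from $\mu_x$ by a flow on the arcs followed by increases.

\medskip
$(i)$ Decompose that flow into paths. Discard paths until no literal sends out more than its supply $\mu_x$. This gives a vector $\mu\in\cP$ with $\mu\le\mu_y^+$. The total of $\mu$ outside the candidates is at most $\|d(y)\|$. Thus $|\cK|\ge F-\|d(y)\|$.

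Apply Lemma \ref{ProjectLemma} to a canonical solution of $P(D)$. It gives a vector $y$ with $\|d(y)\|\le\|\sigma\|+\|\rho\|$, and $\|\rho\|\le\lambda n$. In the first round there are no blossoms, so $d(y)=0$. The candidates are disjoint and have at least two vertices each, so $|\cK|\le n/2$.

\medskip
$(ii)$ The deficiency is unchanged, by Lemma \ref{BlossomLemma}$(iv)$ and Lemma \ref{SearchLemma}$(ii)$. For $p\in O$ let $\omega(p)$ be the number of blossoms of $\Omega$ contained in $N$ if $p=+N$, and 0 if $p=-N$. Here $\Omega$ is the family before $\cK$ is added.

Consider a minimum vector $y$. It has at least $\mu_y(p)^+$ defects at $p$, or inside $p$ if $p$ is a candidate. (For a candidate, $\mu_y(K)>0$ means $t_K(y)=0$, and then $K$ contains an odd number of defects.) Since $\mu_y(O)\ge F$, equality holds throughout. So $\mu_y\in\cP$, and $\mu_y$ counts every defect of $y$. Averaging over a distribution that achieves $S$ gives a vector $\bar\mu\in\cP$ such that $\alpha(p)=\min\{\bar\mu(p),\lambda\omega(p)\}$ satisfies
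\[
S\le\alpha(O)\le\lambda n.
\]

Since $\cP$ is the base polytope of a polymatroid, some $\mu\in\cP$ has $\alpha\le\mu\le\max\{\alpha,\mu^*\}$. Then
\[
\mu(\cK)\ge F-\alpha(O-\cK)-\mu^*(O-\cK)=|\cK|-\alpha(O-\cK).
\]
Write $\mu$ as the mean of a random integral vector of $\cP$. Each outcome gives a minimum vector of the new structure. When a candidate outside $\cK$ has a defect, Lemma \ref{BlossomLemma}$(i)$ lets us place it at the positive literal of any of its nodes, with any probabilities. So each $p\in O-\cK$ contributes at least $\alpha(p)$ to the new reserve. Each $K\in\cK$ now counts one more blossom, so it contributes at least
\[
\min\{\mu(K),\ \alpha(K)+\lambda\}\ge\alpha(K)+\lambda\big(\mu(K)-\alpha(K)\big).
\]
Here we use $\lambda\le1$ and $\mu(K)\le1$. The total is at least $\alpha(O)+\lambda(|\cK|-\alpha(O))$.
\end{proof}

\section{The time bound}
\label{TimeSec}

The deficiency is at most $n$ after the first round (Lemma \ref{ShrinkLemma}). It never increases (Lemmas \ref{AdjustLemma} and \ref{ShrinkLemma}). Perturb changes none of $F$, $S$, $\Omega$.

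\begin{lemma}
\label{StageLemma}
A stage has at most $264\,Cn/F_0+1$ rounds.
\end{lemma}

\begin{proof}
We use the potential
\[
\Psi=2(S-F)/\lambda-|\Omega|.
\]
During the stage $-33n\le\Psi\le0$. So it suffices to show that every round but the last increases $\Psi$ by at least $F_0/8C$. Adjust deletes the blossoms of the set $X$ of Lemma \ref{SelectLemma}. So by Lemma \ref{AdjustLemma} it increases $\Psi$ by at least $|X|$. Recall $\lambda n=F_0/16$.

\medskip\noindent{\bf Case} $|\cK|\ge F_0/4$:
By Lemma \ref{ShrinkLemma}$(ii)$, Shrink increases $\Psi$ by at least $2(|\cK|-\lambda n)-|\cK|\ge F_0/8$.

\medskip\noindent{\bf Case} $|\cK|<F_0/4$:
Shrink changes nothing. The round is not the last, so $F>F_0/2$. Lemma \ref{ShrinkLemma}$(i)$ gives $\|\sigma\|\ge3F_0/16$. Lemma \ref{SelectLemma} then gives $|X|\ge3F_0/16(C+4)\ge F_0/8C$.
\end{proof}

The values $F_0$ at least halve from stage to stage, and they all exceed $\sqrt n$. So the total number of rounds is at most $R=\lceil530\,C\sqrt n\,\rceil=O(\sqrt n\log n)$. Define
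\begin{equation}
\label{MEqn}
\Lambda=(\Gamma+1)nm,\qquad M=R\Lambda+1,\qquad H=2M(mW+1).
\end{equation}

\begin{lemma}
\label{CorrectLemma}
An $f$-factor of minimum gap in the final structure has maximum weight.
\end{lemma}

\begin{proof}
Let $x^*$ be an $f$-factor of maximum weight, and $x$ any lighter $f$-factor. We claim that after $i\le R$ rounds
\[
\gap(x^*)\le2MmW+i\Lambda,\qquad\gap(x)\ge\gap(x^*)+M-i\Lambda.
\]
This holds initially because all $f$-factors have the same number of edges. Perturb changes a gap $g$ to a value between $\min\{g,H\}$ and $g+\Lambda$. Since $H\ge\gap(x^*)+M$, the claim for $i$ becomes the claim for $i+1$. Adjust preserves the claim by Lemma \ref{AdjustLemma}. Shrink does not change any gap. Since $M>R\Lambda$, the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{MainTheorem}:}
Lemma \ref{CorrectLemma} shows the output is always correct. By Lemma \ref{GenericLemma} the expected number of attempts at each round is at most 2. An attempt solves $O(\log n)$ programs. By Appendix \ref{FlowApp}, the rounds therefore use an expected $O(\sqrt n\log^2n)$ flow and shortest path computations. The networks have $O(m+n\log n)$ arcs, capacities $m^{O(1)}$, and costs $m^{O(\log n)}W$. Each computation takes expected time $m^{1+o(1)}\log W$, and this dominates the other work in a round. The final searches take time $O(\sqrt n\,m\log m)$ by Appendix \ref{SearchApp}.
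\hfill$\Box$

\medskip\noindent{\bf Remark:}
The same bound holds for a maximum weight subgraph with degrees between two functions $f'\le f$. This includes $f$-matchings and $f$-edge covers. Assume $f$ never exceeds the degree. Add a vertex of prescribed degree $f(V)$, having $m$ loops and $f(v)-f'(v)$ edges to each $v$, all of weight 0.

\appendix

\section{Solving the programs}
\label{FlowApp}

We use two results. A minimum cost flow in a network with $k$ arcs, integral capacities and demands of magnitude at most $U_0$, and integral costs of magnitude at most $C_0$, can be found in time $k^{1+o(1)}\log U_0\log C_0$ \cite{BCK}. Shortest paths with such costs and no negative cycle can be found by a Las Vegas algorithm in expected time $k\log^{O(1)}k\log C_0$ \cite{BNW}. Applied to the residual network, the latter gives integral optimum potentials.

\paragraph*{Compressing the chains}
There can be $\Theta(mn)$ variables $q_{s,N}$, so we represent them implicitly. Let $\zeta(N)$ be the sum of the penalties of the proper ancestors of $N$. Then $q_{s,N}$ has cost $\zeta(N)-\zeta(N_s)$, for $N_s$ the largest node in the chain of $s$.

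Introduce a node for each upward path of $2^i$ blossoms in the forest, $i\ge0$. Its equation is flow conservation. For $i>0$ it has arcs of cost 0 to the two halves of its path. For $i=0$ it has an arc of cost $\zeta(B)$ to its blossom $B$. The blossoms available to an end $s$, if any, form a path, which is the union of two of these paths. Give $s$ an arc of cost $-\zeta(N_s)$ to each of the two. All these arcs are uncapacitated. The variables $q_{s,v}$ for vertices are kept.

The result is an equivalent bidirected program with $O(m+n\log n)$ variables. It is built in time $O(m\log n)$. A strict optimum dual for it restricts to a strict optimum dual for the original program. (If $r(q_{s,B})=0$, every arc on a route from $s$ to $B$ has reduced cost 0, and hence positive flow.)

\paragraph*{The flow network}
We use the standard skew-symmetric network \cite{GK}. Its nodes are the literals and one more node $o=-o$. A variable with column $p+q$ gives the two {\em mirror} arcs $(p,-q)$ and $(q,-p)$, each with the cost and bound of the variable. For a unary variable take $q=o$. If node $u$ has right-hand side $b_u$, the literal $\pm u$ must have net outflow $\pm b_u$.

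A solution of the program gives a flow of twice its cost. Conversely, averaging a flow over mirror arcs gives a solution of half its cost. Optimum potentials $\phi$ for the network give the optimum dual $h_u=(\phi(u)-\phi(-u))/2$. The reduced cost of a variable is then the average of those of its two arcs. Infinite bounds can be replaced by $3(m+n)$, a value no solution attains. Multiplying bounds and demands by $16n$ makes them integral.

\paragraph*{Strict duals and canonical solutions}
Take an optimum flow and integral optimum potentials. Find the strong components of the residual arcs of reduced cost 0. Shift the potentials in each component by a small multiple of its topological number, so those arcs between different components get positive reduced cost. Every remaining residual arc of reduced cost 0 lies on a cycle of such arcs. So these potentials are strict for the network.

An arc that is at one bound in all optimum flows has a mirror with the same property. So the reduced costs of mirror arcs have the same sign, and $h$ is strict as well. To find a canonical solution, fix the variables of nonzero reduced cost and maximize $\sum i_B\sigma_B$ by a second flow computation.

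\section{The final searches}
\label{SearchApp}

We use the $f$-factor algorithm of Gabow \cite[Section 5]{G18}, which is also summarized in \cite[Appendix C]{G20}. It maintains a subgraph $M_0$ with degrees at most $f$, a laminar family of blossoms, and duals $y$ and $z\ge0$.

In that algorithm, a blossom $B$ whose vertices all have full degree has a {\em base edge} $\eta(B)\in\delta(B)$, and $I(B)=(\delta(B)\cap M_0)\oplus\{\eta(B)\}$. Its children lie on a circuit. The child that meets $\eta(B)$ is either a blossom with the same base edge, or a vertex at which both circuit edges alternate with $\eta(B)$. Every other child is either a blossom whose base edge is on the circuit, or a vertex at which the two circuit edges alternate. For $e=uv$ the quantity
\[
y(u)+y(v)+\sum\{z(B):e\in\gamma(B)\cup I(B)\}-w(e)
\]
must be nonnegative for $e\notin M_0$, nonpositive for $e\in M_0$, and 0 on the circuits. Starting from any such configuration, each search enlarges $M_0$ by one edge in time $O(m+n\log n)$. The algorithm ends with a maximum weight $f$-factor.

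We convert our final structure to this form. Take a minimum vector $x$, and give both ends of each top-level edge $e$ the value $x_e$. At each top node $N$ flip the values of $|d_N|$ ends, so that $N$ has no defect. Suitable ends exist because $G$ has an $f$-factor.

Replace each top-level edge $e$ by a path $e_1,\ldots,e_5$ through four new vertices of $f$-value 1. The edges $e_1,e_5$ get the values of the two ends and take the place of $e$ in the sets $I(B)$. The edge $e_3$ gets the value $x_e$, and it inherits the tightness, or the value $\hat x_e$ and penalty, of $e$. The edges $e_2,e_4$ get the value $1-x_e$ if neither end was flipped, and 0 otherwise. All new edges other than $e_3$ are tight. The $f$-factors of the old and new graphs correspond one-to-one, with equal gaps.

Set the circuits from the top down by Lemma \ref{BlossomLemma}$(iv)$. Now every original vertex has degree $f(v)$ and every blossom has $t_B=1$. At most $4F$ new vertices have degree 0, and the others have degree 1. Let $\eta(B)$ be the edge that contributes to $t_B$. If flipping $\eta(B)$ would create a defect at the literal $p$ of a child, the circuit of $B$ leads from $p$ around to $-p$. This is the form of blossom described above.

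Let $\bar c_e$ be 0 for a tight edge and $(1-2\hat x_e)c_e$ for any other edge. Use the weights
\[
w'(e)=\sum\{2z_B:e\in\gamma(B)\cup I(B)\}-\bar c_e
\]
and the duals $y=0$, $z(B)=2z_B$. The conditions on the duals hold because our vector is compatible. Every $f$-factor $x$ has $t_B(x)=f(B)+|I(B)|-2x(\gamma(B)\cup I(B))$. So its gap is a constant minus its $w'$-weight. Thus at most $2F$ searches, each taking time $O(m\log m)$, give an $f$-factor of minimum gap.

\begin{thebibliography}{99}
\small

\bibitem{An} R.P.~Anstee, ``A polynomial algorithm for $b$-matchings: an alternative approach,'' {\em Information Processing Letters} 24, 1987, pp.~153--157.

\bibitem{BNW} A.~Bernstein, D.~Nanongkai and C.~Wulff-Nilsen, ``Negative-weight single-source shortest paths in near-linear time,'' {\em Proc.\ 63rd FOCS}, 2022.

\bibitem{BCK} J.~van den Brand, L.~Chen, R.~Kyng, Y.P.~Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva and A.~Sidford, ``A deterministic almost-linear time algorithm for minimum-cost flow,'' {\em Proc.\ 64th FOCS}, 2023.

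\bibitem{CVV} K.~Chandrasekaran, L.A.~V\'egh and S.~Vempala, ``The cutting plane method is polynomial for perfect matchings,'' {\em Mathematics of Operations Research} 41, 2016; arXiv:1207.5813.

\bibitem{CKL} L.~Chen, R.~Kyng, Y.P.~Liu, R.~Peng, M.~Probst Gutenberg and S.~Sachdeva, ``Maximum flow and minimum-cost flow in almost-linear time,'' {\em J.\ ACM} 72, 2025.

\bibitem{DHZ} R.~Duan, H.~He and T.~Zhang, ``A scaling algorithm for weighted $f$-factors in general graphs,'' {\em Proc.\ 47th ICALP}, 2020; arXiv:2003.07589.

\bibitem{DPS} R.~Duan, S.~Pettie and H.-H.~Su, ``Scaling algorithms for weighted matching in general graphs,'' {\em ACM Trans.\ Algorithms} 14, 2018.

\bibitem{EJ} J.~Edmonds and E.L.~Johnson, ``Matching: a well-solved class of integer linear programs,'' in {\em Combinatorial Structures and their Applications}, Gordon and Breach, 1970, pp.~89--92.

\bibitem{G18} H.N.~Gabow, ``Data structures for weighted matching and extensions to $b$-matching and $f$-factors,'' {\em ACM Trans.\ Algorithms} 14, 2018; arXiv:1611.07541.

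\bibitem{G20} H.N.~Gabow, ``A weight-scaling algorithm for $f$-factors of multigraphs,'' arXiv:2010.01102, 2020; {\em Algorithmica}, 2023.

\bibitem{GS} H.N.~Gabow and P.~Sankowski, ``Algebraic algorithms for $b$-matching, shortest undirected paths, and $f$-factors,'' {\em Proc.\ 54th FOCS}, 2013; arXiv:1304.6740.

\bibitem{GK} A.V.~Goldberg and A.V.~Karzanov, ``Path problems in skew-symmetric graphs,'' {\em Combinatorica} 16, 1996, pp.~353--382.

\bibitem{LLZ} G.Z.~Li, J.~Li and J.~Zhang, ``Maximum cardinality matching in $n^{2+o(1)}$ time,'' arXiv:2610.40591, 2026.

\bibitem{NL} ``Maximum flow and minimum-cost flow in near-linear time,'' preprint, arXiv:2612.21496, 2026.

\bibitem{Me} N.~Megiddo, ``Optimal flows in networks with multiple sources and sinks,'' {\em Mathematical Programming} 7, 1974, pp.~97--107.

\bibitem{MVV} K.~Mulmuley, U.V.~Vazirani and V.V.~Vazirani, ``Matching is as easy as matrix inversion,'' {\em Combinatorica} 7, 1987, pp.~105--113.

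\bibitem{OAI} OpenAI, ``Almost-linear-time maximum-cardinality matching in general graphs,'' preprint, September 2026, {\tt github.com/openai/math}.

\end{thebibliography}

\end{document}
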